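# Conditional limit laws and the choice of marginal scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a random vector has a limit law given an extreme component depends on the units in which the other components are recorded. We determine when suitable units exist. Suppose that $X$ leaves every compact set as $Y$ becomes extreme. Then some increasing function of $X$ has a continuous conditional limit law with full support if and only if the limiting P–P plots of the conditional laws, apart from steps, are homeomorphisms generating a single crossing group. This condition involves only the copula. Countably many conditional models hold on one common scale as soon as every two of them do. We also find all changes of scale which preserve such a limit, a problem raised by Heffernan and Resnick (2007). No marginal distribution serves all copulas, although Laplace margins are correct to first order whenever the conditional spread is small relative to the location. No densities, rates of convergence or monotone dependence are assumed. The scale is constructed by solving a Beltrami equation.

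## 1. Introduction

Classical multivariate extreme value theory separates margins from dependence. After standardization, attraction to a max-stable law is a property of the copula [8, 19]. The same is true of the joint tail model of Ledford and Tawn [13].

The conditional approach of Heffernan and Tawn [10] lacks this separation. It assumes that $X$, centered and scaled, converges in law given that $Y$ is extreme. Heffernan and Resnick [9] built the limit theory for this approach. They showed that the margin of $Y$ is immaterial but that of $X$ is not: a bivariate normal pair has a conditional limit when $X$ is given a normal or an exponential margin, and has none when the margin is Pareto. In their Section 7 they asked which transformations of $X$ preserve a limit. They produced broad classes of examples and left necessary and sufficient conditions open.

Practice has settled on Gumbel or Laplace margins [10, 12]. The effect of standardization was examined further by Das and Resnick [4], Resnick and Zeber [20], Papastathopoulos and Tawn [18], Drees and Janßen [5] and Rohrbeck and Tawn [21]. To our knowledge, this work always starts from a prescribed scale or from one on which a limit is known. A prior question remains: which dependence structures have a conditional limit on *some* scale? Without an answer, one cannot tell whether a failure of the model is due to the dependence or to the units.

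We answer this question for continuous limit laws with full support, when $X$ is driven into its tails. The closest earlier work concerns exact transformations. Levine [15, 16] studied when a set of curves can be made parallel or given a common shape. The idea of forming a group from the curves and examining its crossings is his. Efron [6] treated transformations to normality by other means. In the asymptotic problem the relations between distributions hold only approximately. The errors need not be summable, and one function has to serve distributions of arbitrarily different widths in the same region. Most of our work goes into constructing that function.

### 1.1. Contents of the paper

Let $(X,Y)$ have continuous margins. We may take $Y$ standard Pareto and give $X$ any continuous, strictly increasing distribution function on $\mathbb R$. Put
$$F_t(x)=P[X\le x\mid Y>t],\qquad t\ge1 .$$
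In the supremum norm, $\|F_s-F_t\|\le 1-s/t$ for $s<t$.

More generally, a *family* is a collection $F=(F_t)_{t\ge1}$ of continuous distribution functions on $\mathbb R$ which depends continuously on $t$ in this norm. Our results therefore also cover conditioning on $Y=t$ when the kernel has these properties. The family *escapes* if
$$F_t(b)-F_t(a)\to0\qquad(t\to\infty)\quad\text{for all real }a<b. \tag{1}$$
For a copula, this says that the rank of $X$ is driven towards $\{0,1\}$.

A *scale* is an increasing homeomorphism of $\mathbb R$. A distribution function is *regular* if it is continuous and strictly increasing on $\mathbb R$. Let $X_t$ have law $F_t$. For nondecreasing $h$, write $F\in D(h,H)$ if there are $\alpha(t)>0$ and $\beta(t)$ with
$$\frac{h(X_t)-\beta(t)}{\alpha(t)}\Rightarrow H. \tag{2}$$

Section 2 relates (2) to the joint convergence of [9] and introduces limiting P–P plots. Section 3 proves the main result, Theorem 1, which says that the only obstructions to a common scale come from pairs of distributions. Section 4 turns this into a criterion that mentions neither $h$ nor $H$. It also shows that convergence of the plots to homeomorphisms already forces (2) on some scale.

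Section 5 describes all other transformations which give a limit. Section 6 explains in what sense Laplace margins are correct. Section 7 has examples, including two copulas which no single marginal distribution can serve.

### 1.2. Glossary of symbols and concepts

The Appendices state the results we quote from outside extreme value theory.

| Symbol or term | Meaning |
|---|---|
| affine map | $x\mapsto ax+b$ with $a>0$; it is *rational* if $a$ and $b$ are |
| $D(h,H)$ | the families satisfying (2) |
| $\mathcal P(F,F')$ | the limit plots of two families (Section 2.2) |
| step, straight | two kinds of plot (Section 2.2) |
| chart, $\Delta_L$, $\mathcal W$ | defined in Section 3.1 |
| $\Phi$ | the standard normal distribution function |

## 2. Basic results

### 2.1. Reduction to one coordinate

Suppose each coordinate of $\mathbf X=(X^{(1)},\dots,X^{(d)})$ satisfies (2) given $Y>t$, with a regular limit. Let $\mathbf Z_t$ be the normalized vector. The assumption of [9] is that
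$$tP[\mathbf Z_t\le \mathbf x,\ Y/t>y]\quad\text{converges for }\mathbf x\in\mathbb R^d,\ y>0. \tag{3}$$

Given $Y>t$, the margins of $(\mathbf Z_t,Y/t)$ have continuous limits. So (3) holds for $y\ge1$ exactly when the copula of $(\mathbf X,Y)$ given $Y>t$ converges. In that case, for $c>1$, each coordinate of $\mathbf Z_t$ also has a continuous limit given $Y>ct$. By convergence to types, the affine map relating the normalizations at $t$ and $ct$ converges. Replacing $t$ by $t/c$ gives (3) for $y\ge 1/c$.

Thus (3) amounts to (2) for each coordinate, together with a condition that no choice of scale affects. This holds whether or not the limit is a product measure. It remains to study (2).

### 2.2. Limit plots

The *plot* of two continuous distribution functions $F_1,F_2$ is the curve
$$\{(F_1(x),F_2(x)):x\in[-\infty,\infty]\}.$$
It runs monotonically from $(0,0)$ to $(1,1)$. When parametrized by the sum of its coordinates, it has 1-Lipschitz coordinates. Hence every sequence of plots has a uniformly convergent subsequence.

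For families $F,F'$, let $\mathcal P(F,F')$ be the set of limits of plots of $F_{s_n},F'_{t_n}$ with $s_n,t_n\to\infty$. Put $\mathcal P(F)=\mathcal P(F,F)$. These sets are unchanged by a common change of scale, so $\mathcal P(F)$ depends only on the copula.

A limit plot is a *step* if its part in $(0,1)^2$ is empty, or is a whole horizontal or vertical segment. For regular $H,H'$, a limit plot is *$(H,H')$-straight* if $(H^{-1},H'^{-1})$ maps its part in $(0,1)^2$ into a line. The image is then empty or the entire line, since the curve is a simple arc which cannot end inside the square. So a straight plot is either a step or the graph of $H'\circ A\circ H^{-1}$ with $A$ affine.

**Lemma 1.** *Let $h$ be nondecreasing and $H,H'$ regular. If $F\in D(h,H)$ and $F'\in D(h,H')$, then every plot in $\mathcal P(F,F')$ is $(H,H')$-straight.*

*Proof.* We have $P[h(X_t)<h(x)]\le F_t(x)\le P[h(X_t)\le h(x)]$. Since $H$ is continuous,
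$$\sup_x\Big|F_t(x)-H\Big(\frac{h(x)-\beta(t)}{\alpha(t)}\Big)\Big|\to0,$$
and similarly for $F'$. For fixed levels, the two normalized values are affine functions of the same number $h(x)$. Any three interior points of a limit plot therefore transform into a limit of collinear triples. ∎

## 3. When a common scale exists

**Theorem 1.** *Let $F^k$ be finitely or countably many escaping families, and let $H_k$ be regular. The following are equivalent.*

*(a) There is one scale $h$ with $F^k\in D(h,H_k)$ for all $k$.*

*(b) For each $k,l$ there is a nondecreasing $h_{kl}$ with $F^k\in D(h_{kl},H_k)$ and $F^l\in D(h_{kl},H_l)$.*

*(c) For each $k,l$, including $k=l$, every plot in $\mathcal P(F^k,F^l)$ is $(H_k,H_l)$-straight.*

The families may be the $d(d-1)$ conditional laws of a vector with equal margins, or the conditional laws at all lags of a stationary sequence. Steps are straight for every $H_k,H_l$. So two families whose mutual limit plots are steps, for example because their spreads have different orders, impose no restriction on each other.

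Clearly (a) implies (b), and (b) implies (c) by Lemma 1. For the rest of the section we assume (c). We first construct a scale on which all the distributions have bounded distortion, and then remove the distortion.

### 3.1. Charts

A *chart* is a continuous nondecreasing map $\phi:\mathbb R\to[-\infty,\infty]$ with limits $\pm\infty$ at $\pm\infty$. For each $k$, choose $t_n\uparrow\infty$ such that
$$\sup_{t_n\le t\le t_{n+1}}\|F^k_t-F^k_{t_n}\|\to0.$$
It suffices to prove (2) along $t_n$. Set $\phi^k_n=H_k^{-1}\circ F^k_{t_n}$. The countably many sequences $(A\circ\phi^k_n)_n$, with $A$ rational affine, are called *basic*.

Let $e_L(\phi)$ be the length of $\phi([-L,L])\cap[-L,L]$. Define
$$\Delta_L(\phi,\psi)=\sup\big|(\phi(y)-\phi(x))(\psi(z)-\psi(y))-(\phi(z)-\phi(y))(\psi(y)-\psi(x))\big|,$$
where the supremum is over points $x,y,z$ at which both charts lie in $[-L,L]$. An empty supremum is $0$.

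Let $(\phi_n)$ and $(\psi_n)$ be basic. Escape gives $e_L(\phi_n)\to0$. Condition (c) and compactness of the set of plots give $\Delta_L(\phi_n,\psi_{n'})\to0$ as $n,n'\to\infty$. For a fixed chart $\psi$, the set $\psi^{-1}[-L,L]$ is compact, so escape also gives $\Delta_L(\phi_n,\psi)\to0$. Hence, for every $L$,
$$e_L(\phi_n)\to0,\qquad \sup_{n'}\Delta_L(\phi_n,\psi_{n'})\to0. \tag{4}$$

We shall need infinitely many charts with $|\psi(0)|\le1$. The basic sequences supply them unless $|\phi_n(0)|\to\infty$ for each basic sequence. In that case we add one auxiliary sequence, as follows.

By escape, the intervals $\phi_n^{-1}[-L,L]$ then leave every compact set. Choose $0=z_0<z_1<\cdots\uparrow\infty$ with the following property: for the first $j$ basic sequences and integers $L\le j$, each such interval which meets $[-z_j,z_j]$ lies in $[-z_{j+1},z_{j+1}]$. Let $\gamma$ be a scale with $\gamma(\pm z_j)=\pm j$. For each basic sequence and each $L$, the oscillation of $\gamma$ on $\phi_n^{-1}[-L,L]$ is eventually at most 2. So the argument for (4) remains valid when the sequence $(\gamma/n)$ is included.

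Enumerate all the sequences. From the $j$th, keep the terms $\phi$ such that $e_{j+6}(\phi)\le1/j$ and $\Delta_{j+6}(\phi,\psi)\le1/j$ for every term $\psi$ of the first $j$ sequences. By (4) and the symmetry of $\Delta_L$, the indexed collection $\mathcal W$ of kept charts has three properties.

* **(W1)** For all $L$ and $\varepsilon>0$, only finitely many $\phi\in\mathcal W$ have $e_L(\phi)>\varepsilon$ or $\sup_{\psi\in\mathcal W}\Delta_L(\phi,\psi)>\varepsilon$.
* **(W2)** $\Delta_7(\phi,\psi)\le1$ for all $\phi,\psi\in\mathcal W$.
* **(W3)** $\mathcal W$ contains all but finitely many terms of each basic sequence, and infinitely many $\psi$ with $|\psi(0)|\le1$.

**Lemma 2.** *Let $(\phi_n)$ be a subsequence of a basic sequence, let $\psi_n\in\mathcal W$, and suppose $\phi_n(x_n)$ and $\psi_n(x_n)$ are bounded. Along a further subsequence there is $\lambda\in[0,\infty]$ such that*
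$$\psi_n(y_n)-\psi_n(x_n)\to u\in\mathbb R\quad\text{implies}\quad\phi_n(y_n)-\phi_n(x_n)\to\lambda u .$$
*The case $u=0$, $\lambda=\infty$ is excluded.*

*Proof.* Pass to a subsequence along which the curves $(\psi_n,\phi_n)$ converge in $[-\infty,\infty]^2$ and their points at $x_n$ converge. By (W1), any three finite points of the limit curve are collinear. As in Section 2.2, its finite part is an entire line. Let $\lambda$ be the slope. The assertion follows because the limit curve is monotone. ∎

### 3.2. A scale with bounded distortion

The next construction distributes mass down a tree of intervals, as is done for doubling measures in [11, 22]. Here no metric is given, so the tree has to be built from the charts.

**Lemma 3.** *There is a nonatomic Radon measure $m$ on $\mathbb R$, positive on open intervals and infinite on half-lines, such that for every basic sequence and all large $n$,*
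$$m\{|\phi_n|\le1\}\le C\min\big(m\{-1<\phi_n<0\},\ m\{0<\phi_n<1\}\big). \tag{5}$$
*The constant $C$ is absolute.*

*Proof.* **Step 1: balls.** For $\psi\in\mathcal W$ with $|\psi(x)|\le1$, consider the compact interval
$$B(x,\psi,r)=\{y:|\psi(y)-\psi(x)|\le r\}.$$
Its *halves* are its parts to the left and right of $x$. Call two such charts *separated at $x$* if $B(x,\psi,6)\subset B(x,\psi',1)$, or the same holds with the charts interchanged.

For each $x$, fix a maximal collection of pairwise separated charts. By (W1), only finitely many of the intervals $B(x,\psi,1)$ have an endpoint in a given compact set. So the collection can be listed as $\psi_1,\psi_2,\dots$ in increasing order of these intervals. We call $B_l(x)=B(x,\psi_l,1)$ the *$l$th ball at $x$*.

The list may be finite or empty. At $x=0$ it is infinite, since by (W3) a finite list could be enlarged. The balls at $0$ exhaust $\mathbb R$.

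**Step 2: cells.** We define a tree of closed intervals, called *cells*. The root $\mathbb R$ has children $(-\infty,0]$ and $[0,\infty)$. Each half-line is cut into children by the endpoints of the balls at $0$.

Let $J=[a,b]$ be a bounded cell. The $l$th ball at $a$ *fits* in $J$ if the right half of $B(a,\psi_l,6)$ lies in $J$. Fitting at $b$, and fitting at $0$ in a half-line, are defined in the same way. At an endpoint $x$ of $J$, the balls which fit are the first $i(x,J)$, a finite number.

If $\psi$ and $\psi'$ define fitting balls at $a$ and $b$, then
$$B(a,\psi,2)\cap B(b,\psi',2)=\emptyset. \tag{6}$$
Otherwise take a common point $y\in J$. Let $y'$ be the right end of $B(a,\psi,6)$ and $y''$ the left end of $B(b,\psi',6)$, so that $a\le y''<y<y'\le b$. Over $[y'',y]$ and $[y,y']$, the increments of $\psi$ are respectively at most 2 and at least 4. Those of $\psi'$ are at least 4 and at most 2. This gives $\Delta_7(\psi,\psi')\ge12$, contrary to (W2).

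If no ball fits at either end, bisect $J$. Otherwise cut $J$ at the endpoints of all fitting balls. The children are then a *central* interval and the *rings*. The $l$th ring at $x$ lies between the endpoints of $B_{l-1}(x)$ and $B_l(x)$, where $B_0(x)=\{x\}$.

Every infinite decreasing sequence of cells shrinks to a point. Indeed, suppose $J$ is cut by a ball with chart $\psi$. Then the length of $\psi(J)\cap[-3,3]$ drops by at least 1 on passing to any child. By (W1), this can happen only finitely often along a sequence inside a bounded cell. All later steps are bisections.

Each endpoint $x$ of a cell first appears as the common endpoint of two children of one cell. We call these two children the *birth cells* of $x$. No ball at $x$ fits in any other cell with endpoint $x$. Such a cell lies either in a first ring at $x$ or in a birth cell in which no ball at $x$ fits. For $x\ne0$, let $j(x)$ be the smaller of the numbers $i(x,J)$ for the two birth cells.

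**Step 3: masses.** Give the $l$th child of each half-line mass $2^l$. A bisected cell divides its mass equally. Any other bounded cell $J$ divides its mass in proportion to the following weights. The central child has weight 1, and the $l$th ring at $x$ has weight
$$2^{-|l-j(x)|}+2^{\,l-i(x,J)}. \tag{7}$$

The total weight lies in $[1,11]$. Adjacent children have masses within a factor 2 of each other, so no child has more than two thirds of the mass. These masses therefore define a nonatomic Radon measure $m$ with full support and infinite mass on half-lines.

For a birth cell $J$ of $x\ne0$, and with $j=j(x)$,
$$m(B_l(x)\cap J)\le4\cdot2^{\,l-j}m(J)\ \text{ for all }l,\qquad m(B_l(x)\cap J)\ge\tfrac1{11}2^{\,l-j}m(J)\ \text{ for }1\le l\le j. \tag{8}$$

**Step 4: five facts.** Fix a basic sequence and write $\phi=\phi_n$. From now on, distances and lengths $|J|$ are increments of $\phi$.

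For each fixed $\delta\in(0,1)$, the following statements hold for all large $n$, simultaneously for all $x$ with $|\phi(x)|\le1/\delta$. Constants depend only on $\delta$. Each proof may use the earlier facts with a smaller $\delta$.

**(F1)** *For every $r\in[\delta,1/\delta]$, some ball at $x$ has both halves of length in $[r/7,7r]$ and fits in every cell with endpoint $x$ and length at least $50r$. The number of balls at $x$ having a half of length in $[\delta,1/\delta]$ is bounded.*

It suffices to consider sequences with $r_n\to r$ and $\phi_n(x_n)\to v$. Choose a rational $a$ within one percent of $r$, and a rational $b$ with $|b-v|<a$. The chart $(\phi_n-b)/a$ is eventually eligible at $x_n$. By maximality, some listed chart is not separated from it.

The slope $\lambda$ which Lemma 2 gives for that listed chart must lie in $[a/6,6a]$, since otherwise the two charts would eventually be separated. This proves the first assertion. Lemma 2 and separation also show that a half with length in $[\delta,1/\delta]$ is at least five times shorter than the corresponding half of the next ball. This proves the second.

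**(F2)** *If $J$ is a child of $I\ne\mathbb R$, $x\in J$ and $|J|\le1/\delta$, then some endpoint of $I$ is within distance $2|J|+\delta$ of $x$.*

This is clear if $J$ and $I$ share an endpoint. Otherwise $J$ adjoins a ball $B(a,\psi,1)$ from outside at a point $y$, where $a$ is an endpoint of $I$. By separation or by (6), $J$ contains the adjoining piece of $B(a,\psi,2)\setminus B(a,\psi,1)$. Lemma 2, applied at $y$, shows that the distance from $a$ to $y$ is at most $|J|+o(1)$.

**(F3)** *If one birth cell of $x$ has length at least $\delta$, the other has length at least $\delta/1000$.*

Suppose not. Then $x\neq0$, and by (F2) an endpoint $a$ of the common parent is within $\delta/400$ of $x$. By (F1) with $r=\delta/50$, the parent is cut at a point $y$ whose distance from $a$ lies in $[\delta/350,7\delta/50]$. Both birth cells lie between $a$ and $y$, so both are shorter than $\delta$. This is a contradiction.

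For a birth cell $J$ of $x$, let $J(r)$ be the part of $J$ within distance $r$ of $x$.

**(F4)** *Let $J,J'$ be the birth cells of $x$, with $|J|\ge\delta$. Then the masses of $J(\delta)$, $J(1/\delta)$, $J'(\delta)$ and $J'(1/\delta)$ are within a constant factor of each other.*

By (F3) and (F1) with $r=\delta/50000$, some ball $B_{l_0}(x)$ with halves shorter than $\delta$ fits in both cells. By (F1) with $r=8/\delta$, some ball $B_{l_1}(x)$ has halves longer than $1/\delta$. Also by (F1), $l_1-l_0$ is bounded.

If $x\ne0$, then $l_0\le j(x)$, and (8) makes all four masses comparable to $\omega=2^{\,l_0-j(x)}m(J)$. If $x=0$, they are comparable to $\omega=2^{l_0}$.

**(F5)** *In the setting of (F4), let $K$ be a child of $J$ which meets $J(1/\delta)$ and has $|K|\ge\delta$. Then $|K|\le400/\delta$ and $m(K)\ge c\,m(J(1/\delta))$ with $c>0$. If $|J|\le1/\delta$, then also $|K|\le|J|-\delta/350$.*

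Suppose first that $|J|\ge400/\delta$. Then $B_{l_1}(x)$ fits in $J$, so $K$ is the $l$th ring at $x$ for some $l_0\le l\le l_1$. Its length is at most $56/\delta$. The first term in (7) gives $m(K)\ge c\,\omega$. For $x=0$ this bound is immediate.

Suppose now that $|J|<400/\delta$. By (F1), $J$ is cut at a distance from $x$ lying in $[\delta/350,7\delta/50]$. This gives the assertions on length. If $K$ is central, its weight is 1. If $K$ is the $l$th ring at an endpoint $y$, then $i(y,J)-l$ is bounded by (F1), and the second term in (7) is bounded below. In both cases $m(K)\ge c\,m(J)$.

**Step 5: proof of (5).** Put $V=\{|\phi|\le1\}$ and $V'=\{|\phi|\le2\}$. Let $I$ be the smallest cell containing $V'$.

Each child of $I$ which meets $V$ is a birth cell of a point of $V'$, and has length at least $1/3$ by (F2). So there are at most eight such children. Consecutive ones share an endpoint in $V$. By (F4) with $\delta=1/10$, their intersections with $V'$ have comparable masses. Choose $u$ with $\phi(u)=1/2$, and a child $J_0$ of $I$ containing $u$. Then
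$$m(V)\le C_1\,m(J_0\cap V').$$

Let $U=\{1/4\le\phi\le3/4\}$. As long as $J_k\supset U$, let $J_{k+1}$ be a child of $J_k$ containing $u$. By (F2), $|J_{k+1}|\ge1/10$. If $J_1$ is defined, (F5) with $\delta=1/10$ gives
$$|J_1|\le4000,\qquad m(J_1)\ge c\,m(J_0\cap V').$$

Every child is a birth cell of one of its endpoints, so (F5) with $\delta=1/5000$ applies at all later steps. At each such step the length drops by a fixed amount and a fixed fraction of the mass is retained. Thus the number of steps is bounded.

The last cell $J_k$ is a birth cell of a point of $U$. Its part within distance $1/10$ of that point lies in $\{0<\phi<1\}$. By (F4) and the preceding bounds, this part has mass at least $c'm(J_0\cap V')$.

All constants used are absolute. The set $\{-1<\phi<0\}$ is treated in the same way. ∎

### 3.3. Removing the distortion

The dilatation of the Beurling–Ahlfors extension of a chart does not change under affine renormalization. So dilatations can be pieced together without matching the centering and scaling constants. Gardiner and Sullivan [7] use quasiconformal extension in a related way to study symmetric structures on a circle. The notation $E\psi$ and $\mu_\psi$ is explained in Appendix A.1.

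*Proof of Theorem 1, (c) implies (a).* Change scale by a primitive of $m$. Lemma 2 remains valid, and (5) now holds for Lebesgue measure.

Fix $k$ and write $\phi_n=\phi^k_n$. Choose affine $A_n$ such that $f_n=\phi_n\circ A_n$ has $f_n(0)=0$ and $f_n(1)=1$. For rational $r$, choose $q_n(r)\in f_n^{-1}\{r\}$, with $q_n(0)=0$ and $q_n(1)=1$. Apply (5) to the basic sequence $(\phi_n-b)/a$. For rational $b$ and $a>0$, and large $n$, it gives
$$q_n(b+a)-q_n(b-a)\le C\min\big(q_n(b+a)-q_n(b),\ q_n(b)-q_n(b-a)\big).$$

Hence $q_n(r)$ is bounded for each $r$. Every subsequence has a further subsequence converging on $\mathbb Q$ to a function $q$ which satisfies the same inequality. Halving an interval multiplies the increment of $q$ by a factor in $[1/C,1-1/C]$. So $q$ extends to a $C$-quasisymmetric scale. Along this subsequence,
$$f_n\to f:=q^{-1}\quad\text{locally uniformly}. \tag{9}$$
By (Q1) and (Q2), $|\mu_f|\le\kappa$ for an absolute constant $\kappa<1$.

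We now define one function $\mu$ on the upper half-plane, not depending on $k$. Say that a chart $\psi$ *covers* $z=x+iy$ if
$$-2<\psi(x-y)<-1,\qquad 1<\psi(x+y)<2 .$$
Enumerate $\mathcal W$, and let $\psi$ be its first member covering $z$. Put $\mu(z)=\mu_\psi(z)$ if this is defined and has modulus at most $(1+\kappa)/2$. In all other cases, put $\mu(z)=0$. Then $\mu$ is measurable. Let $w$ be the normalized solution for $\mu$ given by (Q3), and let $h$ be its restriction to $\mathbb R$. This is a scale.

We claim that along any subsequence satisfying (9),
$$\mu(A_nz)\to\mu_f(z)\qquad\text{for every }z=x+iy,\ y>0. \tag{10}$$

Choose a rational affine $A$ such that $A\circ f$ covers $z$. Then $A\circ\phi_n$ eventually belongs to $\mathcal W$ and covers $A_nz$. Let $\psi_n$ be the first chart covering $A_nz$, and apply Lemma 2 at $x_n=A_n(x-y)$.

Over the interval $A_n[x-y,x+y]$, the increment of $\psi_n$ lies in $(2,4)$. The increment of $\phi_n$ has a finite positive limit. Therefore $0<\lambda<\infty$, and along the further subsequence,
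$$\psi_n\circ A_n-\psi_n(x_n)\to\frac{f-f(x-y)}{\lambda}\quad\text{uniformly on }[x-y,x+y].$$
By (Q2), $\mu_{\psi_n}(A_nz)\to\mu_f(z)$. The limit does not depend on the further subsequence and has modulus at most $\kappa$. This proves (10).

Let $T_n$ be the affine map with $T_n0=h(A_n0)$ and $T_n1=h(A_n1)$. Then $T_n^{-1}\circ w\circ A_n$ is the normalized solution for $\mu\circ A_n$. The normalized solution for $\mu_f$ is $Ef$. By (10) and (Q3),
$$T_n^{-1}\circ h\circ A_n\to f\quad\text{locally uniformly on }\mathbb R .$$
Together with (9), this gives
$$\phi_n\circ h^{-1}\circ T_n=f_n\circ(T_n^{-1}\circ h\circ A_n)^{-1}\to\mathrm{id}.$$

Every subsequence has a further subsequence with this limit, so the whole sequence converges. Thus $F^k_{t_n}(h^{-1}(T_nx))\to H_k(x)$ for all $x$, which is (2). ∎

## 4. Characterizing the copulas which have a conditional limit

### 4.1. The single crossing criterion

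Call a group of increasing homeomorphisms of $(0,1)$ *single crossing* if, for each element $g\ne\mathrm{id}$, the function $g(u)-u$ either has no zero, or has exactly one zero and changes sign there.

**Theorem 2.** *For an escaping family $F$, the following are equivalent.*

*(a) $F\in D(h,H)$ for some scale $h$ and some regular $H$.*

*(b) Every plot in $\mathcal P(F)$ is a step or the graph of a homeomorphism, and these homeomorphisms generate a single crossing group.*

*Allowing arbitrary nondecreasing $h$ in (a) gives the same class of families.*

*Proof.* The last assertion is contained in Theorem 1. If (a) holds, then by Lemma 1 each limit plot is a step or the graph of $H\circ A\circ H^{-1}$ with $A$ affine. This gives (b).

Assume (b) and call the group $G$. By Theorem 1, it suffices to find an increasing homeomorphism $\pi:(0,1)\to\mathbb R$ which conjugates $G$ into the affine group. We then take $H=\pi^{-1}$.

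We first show that $G$ is not discrete. By escape, $\liminf_{t}\|F_s-F_t\|\ge1/2$ for each $s$. So, given $0<\varepsilon<1/2$, there is $t>s$ with $\|F_s-F_t\|=\varepsilon$. Letting $s\to\infty$ yields a limit plot on which $\max|u-v|=\varepsilon$. On a step this maximum is at least $1/2$. Hence $G$ contains elements $g_n\ne\mathrm{id}$ which tend uniformly to the identity.

*Case 1: $G$ has no common fixed point.* Take the nondecreasing map $\pi$ and the homomorphism $\rho$ of Appendix A.2.

Suppose $\pi$ is constant on some maximal open interval. Its closure is compact in $(0,1)$, and $G$ permutes such intervals. For large $n$, the map $g_n$ sends the interval to one that overlaps it, and so onto itself. Then $g_n$ has two fixed points, which is impossible. Thus $\pi$ is injective, and $\rho(g_n)\ne\mathrm{id}$.

Evaluating at two continuity points of $\pi$ shows that $\rho(g_n)\to\mathrm{id}$. Suppose $\pi$ has a jump at $u$. The maps $\rho(g_n)$ permute the gaps left by the jumps, so they eventually preserve $(\pi(u-),\pi(u+))$. An affine map which preserves a bounded interval is the identity, a contradiction. So $\pi$ is a homeomorphism.

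*Case 2: $G$ has a common fixed point.* On either side of that point, the nontrivial elements have no fixed points. Case 1 conjugates each of the two actions to translations. After exponentiating, we obtain a coordinate in which $g$ multiplies the two half-lines by $e^{\tau_+(g)}$ and $e^{\tau_-(g)}$, where $\tau_\pm$ are homomorphisms.

The crossing condition says that $\tau_+(g)$ and $\tau_-(g)$ have the same sign. Fix $g_0$ with $\tau_+(g_0)>0$. Comparing signs for $g^{i}g_0^{j}$, $i,j\in\mathbb Z$, gives
$$\tau_+(g)/\tau_+(g_0)=\tau_-(g)/\tau_-(g_0).$$
A power transformation of one half-line now makes $\tau_+=\tau_-$, and $G$ acts linearly. ∎

### 4.2. When the plots converge

The location–scale form in (2) is usually taken as a modeling assumption. The next result derives it from a hypothesis which mentions no group and no normalization.

**Corollary 1.** *Let $F$ be a family with $F_t(x)\to0$ for all $x$. Suppose that for each $p\in(0,1)$ exactly one plot in $\mathcal P(F)$ passes through $(1/2,p)$, and that it is the graph of a homeomorphism $g_p$. Then $F\in D(h,H)$ for some scale $h$ and some regular $H$ with $H(0)=1/2$. Moreover,*
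$$g_p(H(x))=H\big(x+H^{-1}(p)\big).$$

*Proof.* Fix $p\in(0,1)$. For large $x$, continuity in $t$ gives a level with $F_t(x)=p$. Any such level tends to infinity with $x$.

Let $u,v\in(0,1)$. Take $x_n\to\infty$ and levels $s_n,t_n\to\infty$ with $F_{s_n}(x_n)\to u$ and $F_{t_n}(x_n)\to v$. Such sequences exist, and every limit plot through $(u,v)$ arises in this way.

Choose $r_n$ with $F_{r_n}(x_n)=1/2$. The plots of $F_{r_n},F_{s_n}$ converge to $g_u$, and those of $F_{r_n},F_{t_n}$ converge to $g_v$. So the unique limit plot through $(u,v)$ is the graph of $g_v\circ g_u^{-1}$.

It follows that the $g_p$ form a group in which only the identity has a fixed point. All other limit plots miss the open square and are steps. Theorem 2 applies. The maps $H^{-1}\circ g_p\circ H$ are translations, and we may center $H$ at its median. ∎

## 5. Change of scale

We now turn to the question in Section 7 of [9]. Suppose $F$ escapes and has a regular limit on some scale. Pass to that scale, so that $F\in D(\mathrm{id},H)$, and write $A_t(x)=\alpha(t)x+\beta(t)$.

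Let $G$ be the closed group generated by the affine limits of $A_t^{-1}A_s$ as $s,t\to\infty$. These limits correspond, through conjugation by $H$, to the homeomorphisms in $\mathcal P(F)$.

By the proof of Theorem 2, $G$ is not discrete. It therefore contains a one-parameter subgroup, consisting of all translations or of all dilations about one point. Dilations about two different points generate all translations. So exactly one of three cases occurs, and the copula determines which.

* *Translation type:* $G$ is the group of translations.
* *Dilation type:* $G$ is the group of dilations about a point $x_0$.
* *Affine type:* $G$ contains all translations and a nontrivial dilation.

**Theorem 3.** *Let $\tilde h$ be nondecreasing. Then $\tilde h(X_t)$ has a proper nondegenerate limit under affine normalization if and only if, for some $\tilde\alpha(t)>0$ and $\tilde\beta(t)$,*
$$\chi_t(x):=\frac{\tilde h(\alpha(t)x+\beta(t))-\tilde\beta(t)}{\tilde\alpha(t)}\to\chi(x) \tag{11}$$
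*at the continuity points of a function $\chi$ from the following list.*

*(i) Translation type: $\chi(x)=(e^{px}-1)/p$ with $p\in\mathbb R$, read as $x$ when $p=0$.*

*(ii) Dilation type: $\chi(x)=c_+(x-x_0)_+^p-c_-(x_0-x)_+^p$ with $p>0$, $c_\pm\ge0$ and $c_++c_->0$; or $\chi=\mathbf 1_{[x_0,\infty)}$.*

*(iii) Affine type: $\chi(x)=x$.*

*The new limit is the law of $\chi(Z)$, where $Z$ has law $H$.*

*Proof.* The reduction to (11) follows [9]. Let $Z_t=A_t^{-1}X_t$. If $\chi_t\to\chi$ at continuity points, then $\chi_t(Z_t)\Rightarrow\chi(Z)$.

Conversely, suppose $\chi_t(Z_t)\Rightarrow\tilde H$, proper and nondegenerate. By Helly's theorem, every sequence of the $\chi_t$ has a subsequential monotone limit $\chi$, with infinite values allowed. Since $\chi(Z)$ has law $\tilde H$, we get $\chi=\tilde H^{\leftarrow}\circ H$ almost everywhere. So (11) holds with a finite nonconstant $\chi$, which we take right continuous.

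It remains to identify $\chi$. With $\tilde A_t(x)=\tilde\alpha(t)x+\tilde\beta(t)$, we have
$$\chi_t\circ(A_t^{-1}A_s)=(\tilde A_t^{-1}\tilde A_s)\circ\chi_s .$$
By convergence to types, $\chi\circ A$ is an affine function of $\chi$ for each generator $A$ of $G$. The affine maps with this property form a closed group, again by convergence to types. So each element of $G$ maps the Radon measure $d\chi$ to a multiple of itself.

Under translation by $c$, the multiplier is measurable and multiplicative in $c$, and hence equals $e^{pc}$. Then $e^{-px}d\chi$ is translation invariant, which gives (i). A nontrivial dilation maps $e^{px}dx$ to a multiple of itself only if $p=0$, which gives (iii).

For dilations about $x_0$, the same argument shows that $d\chi$ is a multiple of $|x-x_0|^{p-1}dx$ on each side, with one exponent $p$. An atom at $x_0$ requires $p=0$, while local finiteness of a nonzero density requires $p>0$. This gives (ii).

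The remaining constants are absorbed into $\tilde\alpha$ and $\tilde\beta$. ∎

Conclusion: in the translation and affine types, a regular limit law is determined by the copula up to location and scale. Indeed, for $p\ne0$ the law in (i) is supported on a half-line. In the dilation type it is determined up to a signed power.

## 6. Connection to Laplace margins and to classical extreme value theory

Give $X$ the Laplace distribution. Call a family *relatively stable* if $X_t/c(t)\to1$ in probability for some $c(t)\to\infty$. This covers the Heffernan–Tawn normalization $ay+y^bZ$ with $a>0$ and $b<1$.

**Corollary 2.** *Suppose the families $F^k$ satisfy the conditions of Theorem 1 and are relatively stable. Then the common scale can be chosen with $h(x)\sim x$ as $x\to\infty$. If in addition*
$$\sup_x\big(F^k_t(x+1)-F^k_t(x)\big)\to0\quad\text{for every }k, \tag{12}$$
*then we may also require $h(X)$ to be in the Gumbel domain of attraction.*

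*Proof.* Add the family $F'_t(x)=x_+/(x_++t)$, with the logistic law as its limit. Its charts are $\log(x/t)$, so its own limit plots are straight. By relative stability, its limit plots against each $F^k$ are steps. Theorem 1 gives a common scale $h_1$.

For the added family, (2) says that
$$\frac{h_1(tx)-h_1(t)}{a(t)}\to\log x\quad\text{locally uniformly in }x>0,$$
where we may take $a(t)=h_1(te^{1/2})-h_1(te^{-1/2})$. The function $a$ is slowly varying. Put
$$V(t)=\int_{-1/2}^{1/2}h_1(te^u)\,du.$$
Then $V'(t)=a(t)/t$ and $V=h_1+o(a)$. Let $h$ be a scale equal to $V^{-1}\circ h_1$ near $+\infty$. These relations give $h(x)\sim x$.

Let $X_t$ have law $F^k_t$ and median $x_t$. Both are $c(t)(1+o_P(1))$. By the mean value theorem and the regular variation of $V'$,
$$h_1(X_t)-h_1(x_t)=V'(c(t))\,(1+o_P(1))\,\big(h(X_t)-h(x_t)\big).$$
Hence $F^k\in D(h,H_k)$.

For the last assertion, include among the $F^k$ the family $P[X\le x]^t$. It is relatively stable and has a Gumbel limit on the Laplace scale. By (12), its limit plots against the other families are steps. The first part now applies. ∎

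## 7. Examples

Let $N_1,N_2$ be independent standard normal variables, and put $Y=1/(1-\Phi(N_2))$. Write $b=b(t)$ for the level with $\{Y>t\}=\{N_2>b\}$.

### 7.1. Bivariate normal

Let $X_0=N_1+N_2$. Given $Y>t$, we have $X_0-b\Rightarrow\Phi$, as in [9]. The homeomorphisms among the limit plots are $u\mapsto\Phi(\Phi^{-1}(u)+c)$ for $c\in\mathbb R$, so the copula is of translation type. By Theorem 3, whatever margin is used, a proper nondegenerate limit is normal, lognormal or reflected lognormal.

### 7.2. Why no margin is universal

**Proposition 1.** *There are two copulas, each with a normal conditional limit on some scale, such that no marginal distribution for $X$ gives both a proper nondegenerate conditional limit.*

*Proof.* Let $v_1(x)=x$ and $v_2(x)=x+\frac12\sin x$. For $c>0$, the density of $P[X_0\in\cdot\,,N_2>c]$ is at most
$$e^{-|x|}\int_c^\infty e^y\,d\Phi(y).$$
Also $v_i'\ge1/2$ and $|v_i(x)-x|\le1/2$. So for large $c$, the density of $P[v_i(X_0)\in\cdot\,,N_2>c]$ lies below the Laplace density.

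Put $X=v_i(X_0)$ on $\{N_2>c\}$. On the complement, draw $X$ from the remaining mass, so that $X$ is Laplace. The $i$th copula has a normal limit on the scale $v_i^{-1}$.

Any other margin is the law of $\tilde h(X)$ with $\tilde h$ nondecreasing. Suppose it serves both copulas. By Theorem 3, after normalization,
$$\tilde h(b+x)\to\frac{e^{px}-1}{p},\qquad \tilde h(v_2(b+x))\to\frac{e^{qx}-1}{q}$$
for some $p,q$.

Along $b=2\pi n$ we have $v_2(b+x)=b+v_2(x)$. Convergence to types then gives $e^{pv_2(x)}v_2'(x)=Ce^{qx}$ for some constant $C$. Multiplying the values at $x$ and $-x$ shows that $v_2'$ is constant, which is false. ∎

Both families are relatively stable. So the conclusion $h(x)\sim x$ in Corollary 2 cannot be improved to $h(x)=x$.

### 7.3. A copula with no regular limit on any scale

Let $X=N_1+RN_2$, where $R$ is independent of $(N_1,N_2)$ and uniform on $\{1,2\}$. Uniformly in $x$,
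$$F_t(x)=\tfrac12\Phi(x-b)+\tfrac12\Phi(x-2b)+o(1).$$
The plot for the levels $b$ and $b+1$ converges to the graph of
$$g(u)=\begin{cases}\frac12\Phi\big(\Phi^{-1}(2u)-1\big),&u\le\frac12,\\[3pt] \frac12+\frac12\Phi\big(\Phi^{-1}(2u-1)-2\big),&u\ge\frac12.\end{cases}$$
This homeomorphism touches the diagonal at $1/2$ without crossing it. By Theorem 2, no nondecreasing transformation of $X$ has a regular conditional limit.

## 8. Discussion and concluding remarks

For escaping families and regular limits, the conditional model can be stated in terms of the copula, as the classical model can. The limit plots decide whether a suitable scale exists and determine the limit law up to the ambiguity in Theorem 3. They also decide whether several conditional models can share a scale. Since the plots are invariant under monotone transformations, their empirical versions use only ranks. This suggests checking the dependence assumption before choosing margins, although we have not studied such a procedure.

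The results have two restrictions. First, the existence theorems do not cover copulas whose only conditional limits have atoms or a support smaller than $\mathbb R$. Full support is used in both Section 3.2 and Section 3.3.

Second, we assume escape. If $F_t$ itself converges to a nondegenerate law, no change of scale is needed. Other nonescaping families, such as those concentrating at a finite point, are not treated.

## Appendices

### A.1. Quasiconformal maps

A scale $f$ is *$M$-quasisymmetric* if its increments over any two adjacent intervals of equal length have ratio at most $M$. We use three standard facts; see [1, Chapters IV and V] and [2, 3, 14].

**(Q1)** The inverse of an $M$-quasisymmetric scale is $M'$-quasisymmetric, with $M'$ depending only on $M$.

**(Q2)** For $z=x+iy$ with $y>0$, and $\psi$ finite and continuous near $[x-y,x+y]$, put
$$E\psi(z)=\frac{1+i}{2y}\int_x^{x+y}\psi+\frac{1-i}{2y}\int_{x-y}^x\psi,\qquad \mu_\psi=\frac{\partial_{\bar z}E\psi}{\partial_zE\psi}.$$
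Differentiating shows that the first derivatives of $E\psi$ at $z$ are continuous linear functionals of $\psi\in C[x-y,x+y]$. For affine $A$,
$$\mu_{A\circ\psi}=\mu_\psi,\qquad\mu_{\psi\circ A}=\mu_\psi\circ A .$$
The Beurling–Ahlfors theorem states that, if $f$ is $M$-quasisymmetric, then $Ef$ is a quasiconformal diffeomorphism of the upper half-plane with boundary values $f$. In particular, $\partial_zEf\ne0$ and $|\mu_f|\le\kappa(M)<1$ everywhere.

**(Q3)** Let $\mu$ be measurable on the upper half-plane with $\|\mu\|_\infty<1$. There is a unique quasiconformal homeomorphism $w$ of the half-plane which satisfies $\partial_{\bar z}w=\mu\,\partial_zw$ almost everywhere and whose homeomorphic boundary extension fixes $0$, $1$ and $\infty$. We call it the *normalized solution*. If $\sup_n\|\mu_n\|_\infty<1$ and $\mu_n\to\mu$ almost everywhere, then the normalized solutions converge locally uniformly on the closed half-plane.

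### A.2. Groups acting on an interval

The following theorem is due to Hölder and Solodov [17, Theorem 2.2.36].

Let $G$ be a group of increasing homeomorphisms of an open interval $I$. Suppose that $G$ has no common fixed point and that each element other than the identity has at most one fixed point. Then $G$ is semiconjugate to an affine group. That is, there are a nondecreasing map $\pi:I\to\mathbb R$, unbounded above and below, and a homomorphism $\rho$ from $G$ into the affine group, such that $\pi\circ g=\rho(g)\circ\pi$ for all $g\in G$.
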